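\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\ad}{\operatorname{ad}}
\allowdisplaybreaks

\begin{document}

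\title[A short proof of $F(4)$ symmetry]{A short proof of the $F(4)$ symmetry\\ of two exceptionally simple super-PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santi and The realized the exceptional Lie superalgebra $F(4)$ as the contact symmetry superalgebra of two systems of super-PDE, of orders two and three. We give a short elementary proof of their theorem, with one argument for both systems. It uses neither Spencer cohomology nor Tanaka prolongation, and every computation is done by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Among the exceptional simple complex Lie superalgebras found by Kac \cite{Kac}, the one of greatest dimension is $F(4)$, with $24$ even and $16$ odd dimensions. Santi and The \cite{ST} discovered that it can be described by differential equations. Their two systems have a single even unknown $u$, whose derivatives we write as $u_i=\partial_{x^i}u$, $u_{ij}=\partial_{x^i}\partial_{x^j}u$, and so on.
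\begin{enumerate}
\item The first has even variables $x^0,x^1,x^2$ and odd variables $x^3,x^4$:
\begin{equation}\label{E:2PDE}
\begin{gathered}
u_{00}=u_{22}(u_{12})^2+2u_{12}u_{23}u_{24},\qquad
u_{01}=\tfrac12(u_{12})^2,\qquad
u_{02}=u_{22}u_{12}+u_{23}u_{24},\\
u_{03}=u_{12}u_{23},\qquad u_{04}=u_{12}u_{24},\qquad
u_{34}=-u_{12},\qquad u_{11}=u_{13}=u_{14}=0.
\end{gathered}
\end{equation}
\item The second has four odd variables $x^0,x^1,x^2,x^3$:
\begin{equation}\label{E:3PDE}
u_{0ab}=u_{ab}u_{123},\qquad 1\le a<b\le 3.
\end{equation}
\end{enumerate}
We give a new proof of the main theorem of \cite{ST}:

\begin{theorem}[Santi--The]\label{T:main}
Each of the systems \eqref{E:2PDE} and \eqref{E:3PDE} has contact symmetry superalgebra isomorphic to $F(4)$.
\end{theorem}

Results of this kind go back to the 1893 models of $G_2$ due to Cartan and Engel. They were extended to the other simple Lie algebras in \cite{The} and to the Lie superalgebra $G(3)$ in \cite{KST1}. The proof in \cite{ST} follows the geometry that produced the equations. Each system is shown to have the same symmetries as a structure on a contact supermanifold: a field of Legendrian supervarieties for \eqref{E:2PDE}, and a conformal Cayley $4$-form for \eqref{E:3PDE}. By \cite{KST2}, these symmetries are bounded by a Tanaka--Weisfeiler prolongation. That prolongation is then found by computing Spencer cohomology, with Kostant's theorem in the first case and Fierz identities in the second. The bound is attained because a quartic generating function of top degree is verified to be a symmetry. Kruglikov and Llabr\'es \cite{KL} later obtained the prolongations for all parabolic subalgebras of $F(4)$ by computer. For the related problem of maximal graded subalgebras of contact superalgebras, see \cite{LS}.

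We work with the equations themselves. Let $\fs$ be the space of generating functions of the contact symmetries of either system. We need only two facts about it:
\begin{itemize}
\item[(A)] $\fs$ contains eight functions that obey the Chevalley relations of $F(4)$;
\item[(B)] every $f\in\fs$ satisfies $\partial_u^3f=0$.
\end{itemize}
Fact (A) gives a copy of $F(4)$ inside $\fs$. The operator $\partial_u$ belongs to an $\fsl(2)$-triple of this copy, so (B) forces $\fs$ to be finite-dimensional. The Killing form of $\fs$ then provides an invariant complement to $F(4)$, and this complement vanishes because it does not contain the constants. In this way we never have to compute the stabilizer of a geometric structure, a cohomology group, or the symmetry of top degree. The only outside input is the root data of $F(4)$ and the standard calculus of contact vector fields.

Several ingredients are borrowed. The functions in (A) are taken from the lists of symmetries in \cite{ST}, and we verify them afresh. The cubic form in \S\ref{S:mixed} comes from \cite{The,ST}, and the vector $\ell$ in \S\ref{S:odd} is the Cauchy characteristic direction found in \cite{ST}. Proposition \ref{P:embed} adapts the proof of the isomorphism theorem in \cite[\S14.2]{Hum}, and Proposition \ref{P:finite} rests on a classical property of $\fsl(2)$-triples, cf.\ \cite{Jac}. The closest precedent for the method is the work of Cowling, De Mari, Kor\'anyi and Reimann \cite{CDKR1,CDKR2} on multicontact vector fields. They too avoid cohomology by first proving that symmetries are polynomial, and their basic example is the system $X^2f=Y^2f=0$ that appears in Proposition \ref{P:mixedB}.

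In \S\ref{S:alg} we set up the two contact gradings of $F(4)$ and the contact superalgebra. Our main algebraic result is Theorem \ref{T:criterion} in \S\ref{S:main}, which says that (A) and (B) characterize $F(4)$. After recalling jet-superspaces in \S\ref{S:jets}, we check (A) and (B) for \eqref{E:2PDE} in \S\ref{S:mixed} and for \eqref{E:3PDE} in \S\ref{S:odd}.

\section{Algebraic aspects of the contact gradings of $F(4)$}\label{S:alg}

\subsection{Roots and gradings}
We use the following standard facts; see \cite{Kac}, \cite[\S2.19]{FSS} and \cite{Mus}. The Lie superalgebra $\fg=F(4)$ is simple. The dual of its Cartan subalgebra $\fh$ has an orthogonal basis $\epsilon_1,\epsilon_2,\epsilon_3,\delta$ for the invariant form, with $\langle\epsilon_i,\epsilon_i\rangle=1$ and $\langle\delta,\delta\rangle=-3$. The root spaces are one-dimensional, and the roots are
\[
\pm\delta,\quad\pm\epsilon_i,\quad\pm\epsilon_i\pm\epsilon_j\ \ (i\neq j)\quad\text{(even)},\qquad\qquad
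\tfrac12(\pm\delta\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)\quad\text{(odd)}.
\]
For $\gamma\in\fh^*$, define $H_\gamma\in\fh$ by $\beta(H_\gamma)=\langle\beta,\gamma\rangle$. If $\alpha_1,\dots,\alpha_4$ is a simple root system, then root vectors $E_k,F_k$ for $\alpha_k,-\alpha_k$ generate $\fg$. Moreover $[F_k,E_l]=0$ for $k\ne l$, and $[F_k,E_k]$ is a non-zero multiple of $H_{\alpha_k}$.

Table \ref{F:data} lists two simple root systems, labelled VI (in reverse order) and I in \cite{ST}. It also gives the highest root $\theta$ and further roots $\xi_i$, of which $p$ are even and $q$ are odd.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}\hline
 & \text{mixed case, }(p|q)=(3|2) & \text{odd case, }(p|q)=(0|4)\\ \hline\hline
\alpha_1 & \epsilon_2-\epsilon_3 & \frac12(\delta-\epsilon_1-\epsilon_2-\epsilon_3)\\
\alpha_2 & \epsilon_1-\epsilon_2 & \epsilon_3\\
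\alpha_3 & \frac12(-\delta-\epsilon_1+\epsilon_2+\epsilon_3) & \epsilon_2-\epsilon_3\\
\alpha_4 & \delta & \epsilon_1-\epsilon_2\\ \hline
\theta & \epsilon_1+\epsilon_2 & \delta\\ \hline
\xi_i & \xi_0=\alpha_1,\quad \xi_1=\epsilon_1-\epsilon_3,\quad \xi_2=\epsilon_2, & \xi_0=\alpha_1,\\
 & \xi_3=\frac12(-\delta+\epsilon_1+\epsilon_2-\epsilon_3),\quad \xi_4=\xi_3+\delta & \xi_a=\alpha_1+\epsilon_a\quad(a=1,2,3)\\ \hline
\end{array}
\]
\caption{Root data for the two contact gradings}\label{F:data}
\end{table}

Put $\zeta=2\theta/\langle\theta,\theta\rangle$. The eigenspaces of $\ad H_\zeta$ form the {\sl contact grading} $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$. From the list of roots, $\theta$ is the only root of degree $2$, and the roots of degree $1$ are the $\xi_i$ and the $\theta-\xi_i$. Hence
\begin{equation}\label{E:dim}
\dim\fg_{<0}=2(p+q)+1.
\end{equation}

\subsection{The contact superalgebra}
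Fix one column of Table \ref{F:data}. Take coordinates $(x^i,u,u_i)$, $0\le i<p+q$, where $u$ is even and $x^i,u_i$ have the parity $|i|$ of $\xi_i$. Derivatives act from the left, and we write
\[
\partial_i=\partial_{x^i},\qquad T=\partial_u,\qquad P^i=\partial_{u_i},\qquad X_i=\partial_i+u_iT.
\]
The only non-zero supercommutators among $X_i,P^i,T$ are $[P^i,X_i]=T$.

Let $\fk$ be the space of germs at the origin of holomorphic superfunctions of these coordinates. The contact vector field generated by $f\in\fk$ and the Lagrange bracket are
\[
\bS_f=fT+\sum_i(-1)^{|i||f|}\Big((X_if)P^i-(-1)^{|i|}(P^if)X_i\Big),\qquad [f,g]=\bS_f(g)-(Tf)g.
\]
They satisfy $[\bS_f,\bS_g]=\bS_{[f,g]}$, so $\fk$ is a Lie superalgebra. We need only the following cases, in which $\varphi=\varphi(x)$:
\begin{equation}\label{E:ad}
\begin{aligned}
\ad\varphi&=\varphi T+\textstyle\sum_i(-1)^{|i||\varphi|}(\partial_i\varphi)P^i, &\qquad \ad u_i&=-\partial_i,\\
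\ad(x^iu_j)&=-x^i\partial_j+(-1)^{|i|(|i|+|j|)}u_jP^i, & \ad u&=uT+\textstyle\sum_iu_iP^i-1.
\end{aligned}
\end{equation}
In particular $\ad1=T$.

Attach $\theta$, $\xi_i$, $\theta-\xi_i$ to $u$, $x^i$, $u_i$ respectively. The {\sl weight} of a monomial is the sum of the roots attached to its factors, minus $\theta$. For $\gamma\in\fh^*$ set
\[
h_\gamma=\langle\gamma,\theta\rangle u-\sum_i\langle\gamma,\xi_i\rangle x^iu_i.
\]
By \eqref{E:ad}, $\ad h_\gamma$ multiplies a monomial of weight $\beta$ by $\langle\beta,\gamma\rangle$. The eigenvalue of $\sfZ=h_\zeta=2u-\sum_ix^iu_i$ is called the {\sl degree}. There are finitely many monomials of each degree, and those of negative degree span the Heisenberg superalgebra $\fm=\operatorname{span}\{1,x^i,u_i\}$.

\begin{lemma}\label{L:one}
Every non-zero $\ad\fm$-stable space of polynomials in $\fk$ contains $1$.
\end{lemma}
\begin{proof}
Choose a non-zero element whose top degree is as small as possible. It is killed by $\ad1=T$, $\ad u_i=-\partial_i$ and $\ad x^i=x^iT\pm P^i$, since these lower the degree. Hence it is constant.
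\end{proof}

\section{The main algebraic result: a criterion for $F(4)$}\label{S:main}

\begin{theorem}\label{T:criterion}
Let $\fs\subset\fk$ be a subsuperalgebra such that:
\begin{itemize}
\item[(A)] for $1\le k\le4$, it contains polynomials $e_k,f_k$ of weights $\alpha_k,-\alpha_k$ and of the same parity as $\alpha_k$, with $[f_k,e_l]=0$ for $k\neq l$ and $[f_k,e_k]=c_kh_{\alpha_k}$ for some $c_k\in\bbC^\times$;
\item[(B)] $T^3f=0$ for all $f\in\fs$.
\end{itemize}
Then $\fs$ is generated by the $e_k,f_k$ and is isomorphic to $F(4)$.
\end{theorem}

Throughout this section $\fs$ is as in the theorem, and $\fa\subset\fs$ is generated by the $e_k,f_k$. The subalgebra $\fa$ consists of polynomials and contains every $h_\gamma$, so it is graded by degree.

\begin{proposition}\label{P:embed}
We have $\fm\subset\fa$, and there is an isomorphism $\fa\to\fg$ sending $\sfZ$ to $H_\zeta$.
\end{proposition}
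\begin{proof}
Rescale $F_k$ so that $[F_k,E_k]=c_kH_{\alpha_k}$. In $\fa\oplus\fg$, let $\fd_+$ be generated by the pairs $(e_k,E_k)$, let $\fd_-$ be generated by the pairs $(f_k,F_k)$, and put $\ft=\{(h_\gamma,H_\gamma):\gamma\in\fh^*\}$. The two components obey the same Chevalley relations. Hence $\fd=\fd_-+\ft+\fd_+$ is stable under brackets with all eight pairs, and it is the subalgebra they generate. It projects onto $\fa$ and onto $\fg$.

The weights of $\ft$ on $\fd_\pm$ are non-zero, so $\ft$ is its own centralizer in $\fd$. The element $(0,H_\zeta)$ commutes with $\ft$ and is not in $\ft$, so it is not in $\fd$. Thus $\fd\cap(0\oplus\fg)$ is a proper ideal of $\fg$, hence zero. This means that $\fd$ is the graph of a surjective homomorphism $\pi:\fa\to\fg$. Since $\pi(\sfZ)=H_\zeta$, it preserves degrees.

Now $\pi$ maps $\fa_{<0}\subset\fm$ onto $\fg_{<0}$, and $\dim\fm=\dim\fg_{<0}$ by \eqref{E:dim}. Therefore $\fa_{<0}=\fm$ and $\pi(1)\neq0$. Lemma \ref{L:one} gives $\ker\pi=0$.
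\end{proof}

In particular, the even root $\theta$ yields an $\fsl(2)$-triple $(e,\sfZ,1)$ in $\fa$. We do not need a formula for $e$.

\begin{proposition}\label{P:finite}
The superalgebra $\fs$ is finite-dimensional and consists of polynomials.
\end{proposition}
\begin{proof}
Consider the operators $\sfe=\ad e$, $\sfh=\ad\sfZ$ and $T=\ad1$ on $\fs$. For any polynomial $r$ and any $n\geq1$, the $\fsl(2)$ relations give
\[
r(\sfh)\,\sfe=\sfe\,r(\sfh+2),\qquad [\sfe,T^n]=nT^{n-1}(\sfh-n+1).
\]
Suppose that $T^nr(\sfh)=0$ for some $r\neq0$. Then also $T^n\sfe\,r(\sfh+2)=0$, and so
\[
0=[\sfe,T^n]\,r(\sfh)\,r(\sfh+2)=nT^{n-1}(\sfh-n+1)\,r(\sfh)\,r(\sfh+2).
\]
This is a relation of the same kind with $n-1$ in place of $n$. Starting from $T^3=0$, we reach $r(\sfh)=0$ for a non-zero polynomial $r$. The Taylor series of any $f\in\fs$ can therefore contain only the finitely many monomials whose degree is a zero of $r$.
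\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
As a finite-dimensional $\fsl(2)$-module, $\fs$ satisfies $\fs_d\cong\fs_{-d}$, with parity preserved. Also $\fs_{<0}=\fm$. Hence the Killing form $\kappa(f,g)=\operatorname{str}_\fs(\ad f\ad g)$ has
\[
\kappa(\sfZ,\sfZ)=2\big(4+2(p-q)\big),
\]
which is $12$ in the mixed case and $-8$ in the odd case. So $\kappa$ restricts to a non-zero invariant form on $\fa$. This restriction is non-degenerate because $\fa$ is simple, and therefore $\fs=\fa\oplus\fa^\perp$. The space $\fa^\perp$ is $\ad\fm$-stable and does not contain $1$, so it vanishes by Lemma \ref{L:one}.
\end{proof}

\section{Jet-superspaces and contact symmetries}\label{S:jets}

We recall the standard framework, with the conventions of \cite[\S4]{ST}. For $k\le3$, the jet-superspace $J^k=J^k(\bbC^{p|q},\bbC^{1|0})$ has coordinates $x^i$ and $u_I$, where $I$ is a supersymmetric multi-index of length at most $k$. Let $D_i=\partial_i+\sum_Iu_{iI}\partial_{u_I}$ be the total derivatives. The Cartan superdistribution $\cC_k$ is spanned by their truncations to $J^k$ and by the $\partial_{u_I}$ of top order. A {\sl contact symmetry} of a system $\Sigma\subset J^k$ is a vector field that preserves $\cC_k$ and is tangent to $\Sigma$.

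By the Lie--B\"acklund theorem, the vector fields preserving $\cC_k$ are the prolongations of the fields $\bS_f$ on $J^1$. The usual proof applies here, since $k<p+q$. Indeed, the brackets $[\partial_{u_{iI}},D_i]=\pm\partial_{u_I}$ show that $\cC_k$ has no Cauchy characteristics and that, for $k\geq2$, its derived distribution is the preimage of $\cC_{k-1}$. The Cauchy characteristics of this preimage are the vertical fields of $J^k\to J^{k-1}$. So a field preserving $\cC_k$ projects to a field preserving $\cC_{k-1}$, and is determined by that projection.

We keep the notation $\bS_f$ for the prolongation. For even $f$, the component $\bS_f(u_{i_1\cdots i_n})$ is $D_{i_1}\cdots D_{i_n}f$ with the jet coordinates of order $n+1$ set to zero. In particular,
\begin{equation}\label{E:pr2}
\bS_f(u_{ij})=Y_iY_jf,\qquad\text{where}\quad Y_i=X_i+\sum_ju_{ij}P^j.
\end{equation}
The $Y_i$ supercommute. When testing whether $f$ is a symmetry we may assume that it is even, since an odd $f$ can be multiplied by an auxiliary odd constant.

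For either of our systems $\Sigma$, let $\fs\subset\fk$ be the subalgebra of all $f$ such that $\bS_f$ is tangent to $\Sigma$. Nothing is lost by taking germs at the origin of $J^1$. Tangency is a polynomial identity in the fibre coordinates of $\Sigma\to J^1$, so it holds along whole fibres once it holds locally. Translating $x$ and adding affine functions to $u$ preserves $\Sigma$, and moves any point of $J^1$ to the origin. Finally, Theorem \ref{T:criterion} will show that $\fs$ consists of polynomials, so local and global symmetries agree. To prove Theorem \ref{T:main}, it thus remains to verify (A) and (B).

\section{The mixed contact grading and the 2nd order system}\label{S:mixed}

Here $\Sigma\subset J^2$ is the system \eqref{E:2PDE}. Repeated indices are summed over $0\le i,j\le4$ and $1\le a\le4$. We use the cubic form $\fC(x)=x^1(x^2)^2+2x^2x^3x^4$ and its derivatives $\fC_a=\partial_a\fC$:
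\[
\fC_1=(x^2)^2,\qquad\fC_2=2(x^1x^2+x^3x^4),\qquad\fC_3=2x^2x^4,\qquad\fC_4=-2x^2x^3.
\]

\subsection{Chevalley generators}
Put $w=u-x^iu_i$ and
\begin{equation}\label{E:mixedgen}
\begin{aligned}
e_1&=x^0w-\tfrac12\fC(x), & e_2&=x^1u_0-\tfrac12(u_2)^2, & e_3&=2x^3u_1+x^2u_4, & e_4&=x^4u_3,\\
f_1&=u_0, & f_2&=x^0u_1+\tfrac12(x^2)^2, & f_3&=x^1u_3-x^4u_2, & f_4&=x^3u_4.
\end{aligned}
\end{equation}
By Table \ref{F:data}, these have the weights and parities required in (A). Each of $e_3,f_3,e_4,f_4$ has the form
\begin{equation}\label{E:linear}
v^a(x)u_a,\qquad\text{with $v^a$ linear in $x^1,\dots,x^4$ and }\ v^a(x)\fC_a(x)=0.
\end{equation}

\begin{lemma}\label{L:mixedrel}
The functions \eqref{E:mixedgen} satisfy the relations in {\rm(A)}.
\end{lemma}
\begin{proof}
From \eqref{E:ad} we obtain
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|r|}\hline
k & \ad f_k & [f_k,e_k] & c_k\\ \hline
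1 & -\partial_0 & x^0u_0-w & -1\\
2 & -x^0\partial_1+u_1P^0+\frac12(x^2)^2T+x^2P^2 & -x^0u_0+x^1u_1-x^2u_2 & -1\\
3 & -x^1\partial_3+u_3P^1+x^4\partial_2+u_2P^4 & -2x^1u_1+x^2u_2-2x^3u_3+x^4u_4 & -2\\
4 & -x^3\partial_4+u_4P^3 & -x^3u_3+x^4u_4 & \frac23\\ \hline
\end{array}
\]
If $l\geq2$ and $k\neq l$, then $e_l$ contains none of the variables differentiated by $\ad f_k$. The operators $\ad f_3$ and $\ad f_4$ kill $x^0$, $w$ and $\fC(x)$, hence $e_1$. Lastly, $[f_2,w]=-\frac12(x^2)^2$ and $[f_2,\fC(x)]=-x^0(x^2)^2$, so $[f_2,e_1]=0$.
\end{proof}

\begin{proposition}\label{P:mixedA}
The functions \eqref{E:mixedgen} are symmetries of \eqref{E:2PDE}.
\end{proposition}
\begin{proof}
Take auxiliary constants $y^i$ of parity $|i|$. Consider the even derivation $\nabla=y^iY_i$ and the Hessian form $Q=\nabla^2u=y^jy^iu_{ij}$. Then
\[
\nabla x^i=y^i,\qquad\nabla u_i=\tfrac12\partial_{y^i}Q,\qquad\nabla^2u_i=0,\qquad\bS_f(Q)=\nabla^2f,
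\]
the last by \eqref{E:pr2}. With $(t^1,t^2,t^3,t^4)=(u_{22},u_{12},-u_{24},u_{23})$, comparing coefficients shows that \eqref{E:2PDE} reads $Q=(y^0)^2\fC(t)+y^0y^a\fC_a(t)+t^a\fC_a(y)$. By Taylor's formula, this is
\begin{equation}\label{E:cubic}
y^0Q+\fC(y)=\fC(z),\qquad\text{where}\quad z^a=y^a+y^0t^a.
\end{equation}
So $\Sigma$ is parametrized by $J^1$ and $t$, with $\partial_{t^a}Q=\fC_a(z)$. It follows that $f$ is a symmetry if, on $\Sigma$,
\[
\nabla^2f=\tau^a\fC_a(z)\qquad\text{for some functions $\tau^a$ independent of $y$.}
\]
Seven generators pass this test at once by \eqref{E:cubic}.
\begin{itemize}
\item We have $\nabla^2f_1=0$ and $\nabla^2f_2=y^0\partial_{y^1}Q+\fC_1(y)=\fC_1(z)$.
\item If $f$ is as in \eqref{E:linear}, then $y^0\nabla^2f=v^a(y)\partial_{y^a}(y^0Q)=v^a(y)\fC_a(z)=-y^0v^a(t)\fC_a(z)$.
\item We have $\nabla w=-\frac12x^i\partial_{y^i}Q$, $\nabla^2w=-Q$ and $\nabla^2\fC(x)=2x^a\fC_a(y)$. Therefore
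\[
\nabla^2e_1=-x^i\partial_{y^i}\big(y^0Q+\fC(y)\big)=-(x^a+x^0t^a)\fC_a(z).
\]
\end{itemize}
We check $e_2$ in components, writing a dot for $\bS_{e_2}$. By \eqref{E:pr2}, $\dot u_{ij}=\delta_{i1}u_{0j}+\delta_{j1}u_{0i}-u_{2i}u_{2j}$. Put $(\mu,\lambda,\phi,\psi)=(u_{22},u_{12},u_{23},u_{24})$. On $\Sigma$ we get
\[
\dot\mu=-\mu^2,\qquad\dot\lambda=\phi\psi,\qquad\dot\phi=-\mu\phi,\qquad\dot\psi=-\mu\psi,
\]
and for the left-hand sides of \eqref{E:2PDE},
\begin{gather*}
\dot u_{00}=-\mu^2\lambda^2-2\mu\lambda\phi\psi,\qquad\dot u_{01}=\lambda\phi\psi,\qquad\dot u_{02}=-\mu^2\lambda-\mu\phi\psi,\\
\dot u_{03}=-\mu\lambda\phi,\qquad\dot u_{04}=-\mu\lambda\psi,\qquad\dot u_{34}=-\phi\psi,\qquad\dot u_{11}=\dot u_{13}=\dot u_{14}=0.
\end{gather*}
These are the derivatives of the right-hand sides $\mu\lambda^2+2\lambda\phi\psi$, $\frac12\lambda^2$, $\mu\lambda+\phi\psi$, $\lambda\phi$, $\lambda\psi$, $-\lambda$ and $0$.
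\end{proof}

\subsection{Symmetries are at most quadratic in $u$}

\begin{proposition}\label{P:mixedB}
Every symmetry $f$ of \eqref{E:2PDE} satisfies $T^3f=0$.
\end{proposition}
\begin{proof}
Apply $\bS_f$ to the equation for $u_{00}$ and evaluate where all $u_{ij}$ vanish. This gives $X^2f=0$ for $X=X_0$. Apply it to $u_{11}=0$ and evaluate on $\Sigma$ where $u_{12}=\sqrt2$. This gives $Y^2f=0$ for $Y=X_1+P^0+\sqrt2\,P^2$. Since $[Y,X]=T$ commutes with $X$ and $Y$,
\[
X^3Y^2=Y^2X^3-6TYX^2+6T^2X.
\]
Hence $T^2Xf=0$. Exchanging $X$ and $Y$ gives $T^2Yf=0$, and so $T^3f=(YX-XY)T^2f=0$.
\end{proof}

Thus (A) and (B) hold, and Theorem \ref{T:criterion} proves Theorem \ref{T:main} for \eqref{E:2PDE}.

\section{The odd contact grading and the 3rd order system}\label{S:odd}

Here $\Sigma\subset J^3$ is the system \eqref{E:3PDE}, and $(a,b,c)$ always denotes a cyclic permutation of $(1,2,3)$. The operators $X_i,P^i$ square to zero and anticommute, except that
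\begin{equation}\label{E:Cliff}
P^iX_i=T-N_i,\qquad\text{where}\quad N_i=X_iP^i\quad\text{(no summation)}.
\end{equation}

\subsection{The determining equations}

\begin{proposition}\label{P:det}
A function $f$ is a symmetry of \eqref{E:3PDE} if and only if it is killed by the seven operators
\[
A_c=X_aX_b+X_0P^c,\qquad B_c=X_cP^0-P^aP^b,\qquad K=T+N_0-N_1-N_2-N_3.
\]
\end{proposition}
\begin{proof}
The fibre coordinates of $\Sigma\to J^1$ are the even functions $s_c=u_{0c}$ and $t^c=u_{ab}$, and the odd function $\nu=u_{123}$. Put $(\ell^0,\dots,\ell^3)=(1,-t^1,-t^2,-t^3)$ and $L=\sum_i\ell^iY_i$. The $Y_i$ anticommute, so $L^2=0$. The system says that
\begin{equation}\label{E:kernel}
\textstyle\sum_i\ell^iu_{ijk}=0
\end{equation}
for $j,k\geq1$. Since $\sum_{i,j}\ell^i\ell^ju_{ijk}=0$ by skew-symmetry, \eqref{E:kernel} then holds on $\Sigma$ for all $j,k$.

Let $f$ be even. Applying $D_i$ to $D_jD_kf=Y_jY_kf+\sum_mu_{jkm}P^mf$ gives
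\[
\bS_f(u_{ijk})=Y_iY_jY_kf+\sum_m\big(u_{ijm}P^mY_k+u_{ikm}Y_jP^m-u_{jkm}Y_iP^m\big)f.
\]
Take $(j,k)=(1,2)$ and contract with $\ell^i$. On $\Sigma$, the first two terms in the sum drop out by \eqref{E:kernel}, and $u_{120}=t^3\nu$. Hence
\[
\bS_f(u_{012})-u_{12}\bS_f(u_{123})=LY_1Y_2f-\nu L(P^3+t^3P^0)f.
\]
Subtracting $\bS_f(u_{12})u_{123}=\nu Y_1Y_2f$ and using $L^2=0$, we obtain
\[
\bS_f(u_{012}-u_{12}u_{123})\big|_\Sigma=(L-\nu)Rf,\qquad\text{where}\quad R=Y_1Y_2+L(P^3+t^3P^0).
\]
Neither $L$ nor $Rf$ involves $\nu$, so this vanishes if and only if $Rf=0$. Now substitute
\begin{gather*}
Y_1=X_1-s_1P^0+t^3P^2-t^2P^3,\qquad Y_2=X_2-s_2P^0+t^1P^3-t^3P^1,\\
L=X_0+\textstyle\sum_c\big(s_cP^c-t^cX_c+s_ct^cP^0\big)
\end{gather*}
and expand by \eqref{E:Cliff}. The coefficients of $s_3$, $t^1$, $t^2$ and of all products $s_is_j$, $s_it^j$ cancel, leaving
\[
R=A_3+s_1B_2-s_2B_1+t^3K-t^3\textstyle\sum_ct^cB_c.
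\]
So $Rf=0$ if and only if $A_3,B_1,B_2,B_3,K$ kill $f$. The other two equations of \eqref{E:3PDE} arise by permuting $1,2,3$ cyclically, which adds $A_1$ and $A_2$.
\end{proof}

\subsection{Chevalley generators}
Put $\rho=x^1u_1+x^2u_2+x^3u_3$ and
\begin{equation}\label{E:oddgen}
\begin{aligned}
e_1&=x^0(3u-\rho)-x^1x^2x^3, & e_2&=x^3u_0+u_1u_2, & e_3&=x^2u_3, & e_4&=x^1u_2,\\
f_1&=u_0, & f_2&=x^0u_3-x^1x^2, & f_3&=x^3u_2, & f_4&=x^2u_1.
\end{aligned}
\end{equation}
Again the weights and parities are read off from Table \ref{F:data}. We record that
\begin{equation}\label{E:e1}
Te_1=3x^0,\qquad P^0e_1=0,\qquad P^ce_1=-x^0x^c,\qquad X_be_1=-2x^0u_b-x^cx^a.
\end{equation}

\begin{lemma}\label{L:oddrel}
The functions \eqref{E:oddgen} satisfy the relations in {\rm(A)}.
\end{lemma}
\begin{proof}
From \eqref{E:ad} we obtain
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|r|}\hline
k & \ad f_k & [f_k,e_k] & c_k\\ \hline
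1 & -\partial_0 & \rho-3u & 2\\
2 & -x^0\partial_3+u_3P^0-x^1x^2T-x^2P^1+x^1P^2 & -x^0u_0-x^1u_1-x^2u_2+x^3u_3 & -2\\
3 & -x^3\partial_2+u_2P^3 & x^2u_2-x^3u_3 & -1\\
4 & -x^2\partial_1+u_1P^2 & x^1u_1-x^2u_2 & -1\\ \hline
\end{array}
\]
If $l\geq2$ and $k\ne l$, then each term of $\ad f_k$ kills $e_l$; for $[f_4,e_2]$ and $[f_2,e_4]$ this uses $(u_1)^2=(x^1)^2=0$. The operators $\ad f_3$ and $\ad f_4$ kill $x^0$, $u$, $\rho$ and $x^1x^2x^3$, hence $e_1$. By \eqref{E:e1}, the five terms of $\ad f_2$ give $[f_2,e_1]=(1+0-3+1+1)\,x^0x^1x^2=0$.
\end{proof}

\begin{proposition}\label{P:oddA}
The functions \eqref{E:oddgen} are symmetries of \eqref{E:3PDE}.
\end{proposition}
\begin{proof}
We apply Proposition \ref{P:det}. By \eqref{E:e1},
\[
A_ce_1=x^c-x^c=0,\qquad B_ce_1=0,\qquad Ke_1=3x^0-3x^0=0.
\]
The other generators do not involve $u$, so $X_i$ acts on them as $\partial_i$. The seven operators kill them term by term, apart from the two cancellations $A_3f_2=1-1=0$ and $B_3e_2=-1+1=0$.
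\end{proof}

\subsection{Symmetries are at most quadratic in $u$}

\begin{proposition}\label{P:oddB}
Every symmetry $f$ of \eqref{E:3PDE} satisfies $T^3f=0$.
\end{proposition}
\begin{proof}
By \eqref{E:Cliff}, the $N_i$ commute, $N_i^2=TN_i$, and
\begin{align*}
[X_0P^c,X_cP^0]&=N_0(T-N_c)-N_c(T-N_0)=T(N_0-N_c),\\
[X_aX_b,P^aP^b]&=-N_aN_b+(T-N_a)(T-N_b)=T(T-N_a-N_b).
\end{align*}
Their difference is $[A_c,B_c]=T(N_0+N_a+N_b-N_c-T)$. By Proposition \ref{P:det}, $f$ is killed by
\[
TK+\sum_c[A_c,B_c]=2T(2N_0-T).
\]
Since $(2N_0-T)^2=T^2$, applying $2N_0-T$ once more gives $T^3f=0$.
\end{proof}

Thus (A) and (B) hold for \eqref{E:3PDE} as well. By Theorem \ref{T:criterion}, the proof of Theorem \ref{T:main} is complete.

\begin{thebibliography}{99}

\bibitem{CDKR1} M.~Cowling, F.~De Mari, A.~Kor\'anyi, H.\,M.~Reimann, \emph{Contact and conformal maps on Iwasawa $N$ groups}, Rend. Lincei Mat. Appl. \textbf{13} (2002), 219--232.

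\bibitem{CDKR2} M.~Cowling, F.~De Mari, A.~Kor\'anyi, H.\,M.~Reimann, \emph{Contact and conformal maps in parabolic geometry. I}, Geom. Dedicata \textbf{111} (2005), 65--86.

\bibitem{FSS} L.~Frappat, A.~Sciarrino, P.~Sorba, \emph{Dictionary on Lie algebras and superalgebras}, Academic Press, 2000.

\bibitem{Hum} J.\,E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Grad. Texts in Math. \textbf{9}, Springer, 1972.

\bibitem{Jac} N.~Jacobson, \emph{A note on three dimensional simple Lie algebras}, J. Math. Mech. \textbf{7} (1958), 823--831.

\bibitem{Kac} V.\,G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem{KL} B.~Kruglikov, A.~Llabr\'es, \emph{Realization of Lie superalgebras $G(3)$ and $F(4)$ as symmetries of supergeometries}, arXiv:2212.13041.

\bibitem{KST1} B.~Kruglikov, A.~Santi, D.~The, \emph{$G(3)$-supergeometry and a supersymmetric extension of the Hilbert--Cartan equation}, Adv. Math. \textbf{376} (2021), 107420.

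\bibitem{KST2} B.~Kruglikov, A.~Santi, D.~The, \emph{Symmetries of supergeometries related to nonholonomic superdistributions}, Transform. Groups \textbf{29} (2024), 179--229.

\bibitem{LS} D.~Leites, I.~Shchepochkina, \emph{Maximal graded subalgebras of simple vectorial Lie superalgebras with polynomial coefficients}, arXiv:2610.03340.

\bibitem{Mus} I.\,M.~Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. \textbf{131}, Amer. Math. Soc., 2012.

\bibitem{ST} A.~Santi, D.~The, \emph{Exceptionally simple super-PDE for $F(4)$}, Commun. Contemp. Math., doi:10.1142/S0219199723500530; arXiv:2207.04531.

\bibitem{The} D.~The, \emph{Exceptionally simple PDE}, Differential Geom. Appl. \textbf{56} (2018), 13--41.

\end{thebibliography}

\end{document}
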